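\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}

\title[Exterior Solutions of Hessian Equations]{Exterior Solutions of Hessian Equations Are Asymptotic to Entire Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimension \(n\ge3\), every \(k\)-admissible classical solution of \(\sigma_k(\lambda(D^2u))=1\) outside a compact set differs from a unique entire viscosity solution by \(O(|x|^{-\alpha})\), where \(\alpha=\alpha(n,k)>0\). No convexity and no growth condition is assumed. This extends the asymptotic theorem of Caffarelli and Li to the intermediate Hessian equations, whose entire solutions need not be quadratic. For \(2k\le n\), we also solve the exterior Dirichlet problem with an arbitrary entire solution as profile at infinity, and so describe all of its solutions. The main step, for \(2k>n\), is an extension theorem proved by induction over affine subspaces, using a Hardy inequality for the linearized operator.
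\end{abstract}

\maketitle

\noindent\textbf{Keywords.}
\(k\)-Hessian equation; exterior domain; asymptotic behavior; entire solution; Jacobi inequality.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 35J60; Secondary 35B40, 35B08, 35J25.

\section{Introduction}\label{sec:introduction}

Fix integers \(n\ge3\) and \(2\le k\le n-1\). We consider the equation
\begin{equation}\label{eq:main}
\sigma_k(\lambda(D^2u))=1
\end{equation}
in the complement of a compact subset of \(\R^n\). As usual, \(\sigma_k(\lambda(M))\) is the \(k\)-th elementary symmetric function of the eigenvalues of a symmetric matrix \(M\). Write
\[
F(M)=\sigma_k(\lambda(M)),\qquad
\M_k=\{M:\ \sigma_j(\lambda(M))>0,\ 1\le j\le k\}.
\]
A \(C^2\) function is \(k\)-admissible if its Hessian lies in \(\M_k\). A continuous function \(v\) is \(k\)-convex if \(D^2v\in\overline{\M_k}\) in the viscosity sense, and is a subsolution if in addition \(F(D^2v)\ge1\). Solutions are always taken on this branch. They are continuous viscosity solutions unless they are called classical.

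For the Monge--Amp\`ere equation, \(k=n\), the behavior at infinity is completely known. Entire convex solutions are quadratic by the theorem of J\"orgens, Calabi and Pogorelov. Caffarelli--Li \cite{CL} proved that every convex exterior solution satisfies
\begin{equation}\label{eq:quadratic}
u(x)=\tfrac12x^TAx+b\cdot x+c+O(|x|^{2-n}),\qquad |x|\to\infty .
\end{equation}
In dimension two there is also a logarithmic term \cite{FMM,CL}. For \(k<n\), rigidity requires further hypotheses, since Warren \cite{Warren} constructed nonpolynomial entire solutions whenever \(n\ge2k-1\). Bao--Chen--Guan--Ji \cite{BCGJ} proved a Liouville theorem for strictly convex solutions with a quadratic lower bound. Recently Hu--Jiao \cite{HJ} removed the convexity from this theorem, and Zhou--Zhu \cite{ZZ} removed the lower bound. When \(k=2\), semiconvexity suffices by Shankar--Yuan \cite{SY}, and so does the bound \(|u|\le C(1+|x|^2)\) by Li--Wu \cite{LW}. In exterior domains, Li--Li--Yuan \cite{LLY} obtained \eqref{eq:quadratic} for solutions of uniformly elliptic concave equations with bounded Hessian.

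The exterior Dirichlet problem has been studied with \eqref{eq:quadratic} as a prescribed condition. For \(k=n\) it was solved in \cite{CL}, and Li--Lu \cite{LL} showed that the solvable constants \(c\) form a half-line. For \(k<n\), Dai--Bao \cite{DB} treated multiples of the identity, Bao--Li--Li \cite{BLL} treated \(A>0\), and Li--Xiao \cite{LX} treated nonconvex obstacles. Bao--Jiang \cite{BJ}, whose paper is our starting point, reached every \(A\in\M_k\) with \(F(A)=1\), by building the barriers from the operator linearized at \(A\). See \cite{LB} for quotient equations.

Warren's examples show that \eqref{eq:quadratic} cannot describe all exterior solutions. Our main result shows that entire solutions supply all the missing profiles.

\begin{theorem}[Asymptotics of arbitrary exterior solutions]\label{thm:main}
Let \(n\ge3\) and \(2\le k\le n-1\). There is \(\alpha=\alpha(n,k)>0\) with the following property. If \(u\) is a \(k\)-admissible \(C^2\) solution of \eqref{eq:main} outside a compact set, then there is a unique viscosity solution \(V\) of \eqref{eq:main} in \(\R^n\) such that
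\begin{equation}\label{eq:asymptotic}
u(x)=V(x)+O(|x|^{-\alpha}),\qquad |x|\to\infty .
\end{equation}
If \(2k\le n\), the same holds for every viscosity solution \(u\).
\end{theorem}

Consequently, a Liouville theorem for entire viscosity solutions has an exterior version as soon as its hypothesis is stable under bounded perturbations. Two instances follow.

\begin{corollary}\label{cor:quadratic}
Let \(u\) be a \(k\)-admissible \(C^2\) solution of \eqref{eq:main} outside a compact set. Suppose that \(\liminf_{|x|\to\infty}|x|^{-2}u(x)>0\), or that \(k=2\) and \(u=O(|x|^2)\). Then \eqref{eq:quadratic} holds with \(A\in\M_k\) and \(F(A)=1\).
\end{corollary}

The second result prescribes the profile.

\begin{theorem}[Exterior Dirichlet problem with arbitrary profile]\label{thm:dirichlet}
Let \(2\le k\le n/2\), let \(D\subset\R^n\) be a bounded smooth domain, and let \(\varphi\in C(\partial D)\). Assume that, for some open ball \(B\supset\overline D\), there is a subsolution in \(C(\overline B\setminus D)\) equal to \(\varphi\) on \(\partial D\). Then for every entire solution \(V\) there is \(c_*(V)\in\R\) such that the problem
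\begin{equation}\label{eq:dirichlet}
\begin{cases}
\sigma_k(\lambda(D^2u))=1&\text{in }\R^n\setminus\overline D,\\
u=\varphi&\text{on }\partial D,\\
u-V\to c&\text{as }|x|\to\infty
\end{cases}
\end{equation}
has a solution \(u\in C(\R^n\setminus D)\) if and only if \(c\ge c_*(V)\). The solution is unique, and \(u=V+c+O(|x|^{-\alpha})\).
\end{theorem}

The hypothesis on \((D,\varphi)\) is necessary for any solution to exist. It holds for smooth data on strictly star-shaped domains with strictly \((k-1)\)-convex boundary \cite{LX}, \cite[Lemma 4.1]{BJ}. By the two theorems, for \(2k\le n\) the set of all exterior solutions with boundary values \(\varphi\) is in bijection with the set of entire solutions \(V\) with \(c_*(V)\le0\).

We now describe the difficulty. If \(2k<n\), then \(-|x|^{2-n/k}\) is \(k\)-convex and decays, and adding it to \(u\) gives the barriers we need. If \(2k\ge n\), as for \(\sigma_2\) in \(\R^3\) and \(\R^4\), the fundamental solution is unbounded at infinity. Decay must then come from the operator linearized at \(u\), about whose coefficients nothing is known at infinity.

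The first ingredient is a family of solutions \(u_c\) in \(\{|x|>1\}\) with
\[
u_c=u-c\quad\text{on }\partial B_1,\qquad 0\le u-u_c\le Cc^2|x|^{-\alpha}.
\]
The divergence structure shows that the superlevel sets of \(u-u_c\) have small volume relative to their diameter, and here \(n\ge3\) is used. The Alexandrov--Bakelman--Pucci (ABP) estimate turns small volume into decay, in the spirit of \cite{BNV}. For \(2k>n\), the required ellipticity comes from a Jacobi inequality, which rests on a recent concavity inequality of Yan \cite{Yan}.

The second ingredient is an entire subsolution within bounded distance of \(u\). Since the bound on \(u_c\) is polynomial in \(c\), it is enough to find a subsolution in a large ball \(B_R\) within distance \(C\log R\) of \(u\). When \(2k>n\), the fundamental solution gives only \(CR^{2-n/k}\). However, the restriction of \(u\) to an affine subspace of codimension \(2k-n\) is \((n-k)\)-convex in dimension \(2(n-k)\), where the fundamental solution is logarithmic. We climb back to \(\R^n\) one dimension at a time. At each step we localize according to the direction of the Hessian of an approximating solution. In each piece, the linearized operator is either close to a multiple of a fixed elliptic operator, or almost tangent to a family of parallel hyperplanes, on which the induction hypothesis applies.

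\begin{remark}
We do not claim that \(\alpha\) is optimal or that \(V\) is smooth. For \(2k>n\), we leave open whether Theorem~\ref{thm:main} holds for nonsmooth \(u\), and whether Theorem~\ref{thm:dirichlet} holds.
\end{remark}

Section~\ref{sec:preliminaries} contains algebraic facts and the results we quote. Section~\ref{sec:linear} proves the linear decay estimate, and Section~\ref{sec:barriers} constructs the functions \(u_c\). The entire subsolution is built in Section~\ref{sec:extension}. The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The linearized operator}

Let \(M\in\M_k\) have eigenvalues \(\lambda_1\ge\dots\ge\lambda_n\), and put \(G(M)=DF(M)\). This matrix has the same eigenvectors as \(M\), with eigenvalues \(0<\sigma_{k-1}(\lambda|1)\le\dots\le\sigma_{k-1}(\lambda|n)\). Here \(\lambda|i\) means that \(\lambda_i\) is omitted. We use the following standard inequalities \cite{CNS,Wang}:
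\begin{gather}
\tr\bigl(G(M)M'\bigr)\ge kF(M)^{1-1/k}F(M')^{1/k}\qquad\text{for }M'\in\overline{\M_k},\label{eq:garding}\\
\tr G(M)\ge kF(M)^{1-1/k},\qquad
G(M)\ge\frac{kF(M)}{n\lambda_1}I,\qquad
\lambda_n>-\frac{n-k}{k}\lambda_1 .\label{eq:algebra}
\end{gather}
For a unit vector \(\nu\), the restriction \(M|_{\nu^\perp}\) lies in \(\M_{k-1}\). Moreover, for every symmetric \(M\),
\begin{equation}\label{eq:rankone}
\sigma_j(\lambda(M+t\nu\otimes\nu))=\sigma_j(\lambda(M))+t\,\sigma_{j-1}(\lambda(M|_{\nu^\perp})).
\end{equation}
Hence, if \(M|_{\nu^\perp}\in\M_{k-1}\), then \(M+t\nu\otimes\nu\in\M_k\) and \(F(M+t\nu\otimes\nu)\ge1\) for large \(t\), locally uniformly in \(M\).

For a smooth admissible function \(U\), the matrix \(G=G(D^2U)\) is divergence free. We write
\[
L_Uv=G^{ij}v_{ij}=\partial_i(G^{ij}v_j),\qquad
\langle\xi,\eta\rangle_G=G^{ij}\xi_i\eta_j,\qquad |\xi|_G^2=\langle\xi,\xi\rangle_G .
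\]
Note that \(L_UU=kF(D^2U)\).

\begin{lemma}[Degenerate coefficients]\label{lem:degenerate}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(2k\le n\), there are \(a,\delta\in(0,1]\), depending only on \(n,k\), such that every \(G=G(M)\), \(M\in\M_k\), satisfies
\begin{equation}\label{eq:alternative}
G\ge\delta(\tr G)I\qquad\text{or}\qquad (2+a)G\le(\tr G)I .
\end{equation}
\item Let \(M_0\in\overline{\M_k}\setminus\{0\}\) be such that \(G(M_0)\) is singular, and let \(\nu\) be a unit eigenvector for \(\lambda_1(M_0)\). Then \(\nu^TG(M)\nu/\tr G(M)\to0\) as \(M\to M_0\) in \(\M_k\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose \(a\in(0,1]\) with \(1+2a<(n-k)/(k-1)\). Then the diagonal matrix of order \(n-1\) with entries \(1,\dots,1,-1-2a\) lies in \(\M_{k-1}\). By \eqref{eq:rankone}, \(\operatorname{diag}(t,1,\dots,1,-1-2a)\in\M_k\) for some \(t=t(n,k)>0\). Using this matrix in \eqref{eq:garding} gives
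\[
(2+2a)\lambda_{\max}(G)\le\tr G+t\lambda_{\min}(G).
\]
This implies \eqref{eq:alternative} for small \(\delta\).

(ii) If \(\lambda_i>0\), Maclaurin's inequality for \(\lambda|i\) gives
\[
\tr G(M)\ge\sigma_{k-1}(\lambda)\ge\lambda_i\sigma_{k-2}(\lambda|i)\ge C^{-1}\lambda_i\,\sigma_{k-1}(\lambda|i)^{\frac{k-2}{k-1}} .
\]
Suppose that \(\lambda_i(M_0)=\lambda_1(M_0)\), which is positive. Then \(\sigma_{k-1}(\lambda|i)\) tends to the smallest eigenvalue of \(G(M_0)\), which is zero. Thus \(\sigma_{k-1}(\lambda|i)/\tr G(M)\to0\). The components of \(\nu\) along the remaining eigenvectors of \(M\) tend to zero, and the claim follows.
\end{proof}

\subsection{Comparison, solvability and local estimates}

The following facts are known.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P:visc} The comparison principle holds for \eqref{eq:main} in bounded domains. Subsolutions are preserved by maxima, convex combinations, mollification, locally uniform limits, and addition of \(k\)-convex functions. The same is true of \(k\)-convex functions. See \cite{CIL,Trudinger}. By mollification, the restriction of a \(k\)-convex function to an affine subspace of codimension \(i<k\) is \((k-i)\)-convex, and in particular subharmonic.

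\item\label{P:exist} On a bounded smooth domain, \eqref{eq:main} has an admissible solution, smooth up to the boundary, with the boundary values of any given smooth subsolution \cite{Guan23}. On a ball, the equation \(F(D^2U)^{1/k}=\psi(x,U)\) has such a solution for all smooth boundary values, if \(\psi\) is smooth, bounded, bounded away from zero, and nondecreasing in \(U\) \cite{CNS,Guan99}.

\item\label{P:grad} A solution of \eqref{eq:main} in \(B_r(x)\) has Lipschitz constant at most \(Cr^{-1}\osc_{B_r(x)}U\) in \(B_{r/2}(x)\) \cite{Trudinger,CW}.

\item\label{P:local} If \(U\) is smooth and admissible in \(\Omega\), and \(\Omega'\Subset\Omega\), then
\(\int_{\Omega'}\tr G(D^2U)\le C(\osc_\Omega U)^{k-1}\).
If \(2k>n\), then also \([U]_{C^{2-n/k}(\Omega')}\le C\osc_\Omega U\) \cite{TW}.
\end{enumerate}

\subsection{The Jacobi inequality}

We quote the following special case of \cite[Theorem 1.1 and Corollary 2.3]{Yan}, in the form recorded in \cite[Section 2]{BWang}.

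\begin{lemma}[Yan]\label{lem:yan}
Let \(n\ge3\) and \(n/2<k\le n-1\). There are \(\gamma>1\) and \(\Lambda_0>0\), depending only on \(n,k\), with the following property. Let \(M\in\M_k\) be diagonal, with \(\lambda_1=\dots=\lambda_p>\lambda_{p+1}\ge\dots\ge\lambda_n\) and \(\lambda_1\ge\Lambda_0F(M)^{1/k}\). If \(\xi\in\R^n\) satisfies \(\xi_i=0\) for \(1<i\le p\) and \(\sum_iG^{ii}\xi_i=0\), then
\[
-\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)\xi_i\xi_j+2\sum_{i>p}\frac{G^{ii}\xi_i^2}{\lambda_1-\lambda_i}\ge\gamma\frac{G^{11}\xi_1^2}{\lambda_1}.
\]
\end{lemma}

The first part of the next lemma follows the computation in \cite[Section 3]{BWang}. Integrating a Jacobi inequality against a cutoff is a familiar device; see \cite{WY,ZZ}.

\begin{lemma}[Jacobi and Caccioppoli inequalities]\label{lem:jacobi}
Let \(n\ge3\) and \(n/2<k\le n-1\). Let \(U\) be a smooth admissible solution of \(F(D^2U)=\kappa\) in an open set \(\Omega\), where \(\kappa>0\) is constant. Put \(\ell=\max\{\lambda_1(D^2U),\Lambda_0\kappa^{1/k}\}\). There are \(\varepsilon,C>0\), depending only on \(n,k\), such that
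\begin{equation}\label{eq:jacobi}
L_U\log\ell\ge\varepsilon|D\log\ell|_G^2\quad\text{weakly in }\Omega,
\end{equation}
and, for every Lipschitz function \(\zeta\) with compact support in \(\Omega\),
\begin{equation}\label{eq:caccioppoli}
\sum_{i,j}\int\zeta^2\,|D(U_{ij}/\ell)|_G^2\le C\int|D\zeta|_G^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let a smooth function \(\phi\) touch \(\lambda_1\) from above at a point where \(\lambda_1>\Lambda_0\kappa^{1/k}\). Diagonalize \(D^2U\) there, and let \(p\) be the multiplicity of \(\lambda_1\). By \cite[Lemma 5]{BCD},
\[
U_{jli}=\phi_i\delta_{jl}\quad(j,l\le p),\qquad
\phi_{ii}\ge U_{11ii}+2\sum_{j>p}\frac{U_{1ji}^2}{\lambda_1-\lambda_j}.
\]
Put \(\xi_i=U_{ii1}\). Then \(\xi_1=\phi_1\), and \(\phi_i=\xi_i=0\) for \(1<i\le p\). Differentiating the equation once and twice in \(x_1\) gives \(\sum G^{ii}\xi_i=0\) and
\[
\sum_iG^{ii}U_{11ii}\ge-\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)\xi_i\xi_j+2\sum_{i>p}\frac{G^{ii}-G^{11}}{\lambda_1-\lambda_i}\phi_i^2 .
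\]
Hence, by Lemma~\ref{lem:yan} and the last inequality in \eqref{eq:algebra},
\begin{align*}
L_U\phi&\ge-\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)\xi_i\xi_j+2\sum_{i>p}\frac{G^{ii}(\xi_i^2+\phi_i^2)}{\lambda_1-\lambda_i}\\
&\ge\min\Bigl\{\gamma,\frac{2k}n\Bigr\}\frac{|D\phi|_G^2}{\phi}.
\end{align*}
So \eqref{eq:jacobi} holds in the viscosity sense, with \(\varepsilon=\min\{\gamma,2k/n\}-1\); at points where \(\ell=\Lambda_0\kappa^{1/k}\) this is trivial. The function \(\log\ell\) is locally semiconvex. Thus the inequality holds almost everywhere, and the singular part of \(D^2\log\ell\) is nonnegative. This gives the weak form.

Testing \eqref{eq:jacobi} with \(\zeta^2\) yields \(\int\zeta^2|D\log\ell|_G^2\le4\varepsilon^{-2}\int|D\zeta|_G^2\). For a unit vector \(e\), put \(f=U_{ee}/\ell\), so that \(|f|\le n\). By concavity of \(F^{1/k}\), we have \(L_UU_{ee}\ge0\). Testing with \(\zeta^2(f+n)/\ell\) gives
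\[
\int\bigl\langle Df+fD\log\ell,\ \zeta^2Df+(f+n)(2\zeta D\zeta-\zeta^2D\log\ell)\bigr\rangle_G\le0 .
\]
By the Cauchy--Schwarz inequality, \(\int\zeta^2|Df|_G^2\le C\int|D\zeta|_G^2\). Polarization in \(e\) gives \eqref{eq:caccioppoli}.
\end{proof}

\section{A decay estimate for the linearized operator}\label{sec:linear}

The constants in the following estimate do not depend on the outer radius, and they are polynomial in the other data.

\begin{proposition}[Linear decay]\label{prop:linear}
Let \(R\ge4\), and let \(U\) be a smooth admissible solution of \eqref{eq:main} in \(\overline B_R\setminus B_1\). Let \(w\) be smooth there, with
\[
L_Uw\ge0,\qquad w\le1,\qquad w\le0\ \text{ on }\partial B_R .
\]
Let \(a,\delta,s\in(0,1]\), and assume that \eqref{eq:alternative} holds at each point of \(\{w>s/2\}\). Put \(\mu=1+\int_{B_3\setminus B_2}\tr G\). Then
\[
|x|\le C\Bigl(\frac{\mu}{\delta s}\Bigr)^N\qquad\text{whenever }w(x)>s,
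\]
where \(C\) and \(N\) depend only on \(n\) and \(a\).
\end{proposition}

\begin{proof}
Let \(\rho(t)\) be the smallest number in \([1,R]\) with \(\{w>t\}\subset\overline B_{\rho(t)}\). Fix \(t,h>0\) with \(s/2\le t<t+2h\le s\).

\emph{Step 1: volume.} Let \(\chi\) be a smooth cutoff which vanishes in \(B_2\) and equals \(1\) outside \(B_3\). Put \(\zeta=\chi\,(w-t)_+\). Since \(L_Uw\ge0\),
\[
\int|D\zeta|_G^2=\int\langle Dw,D(\chi\zeta)\rangle_G+\int(w-t)_+^2|D\chi|_G^2\le C\mu .
\]
Since \(G\) is divergence free,
\[
\int\zeta^2\tr G=-2\int\zeta\langle D\zeta,x\rangle_G\le2\rho(t)\Bigl(\int|D\zeta|_G^2\Bigr)^{1/2}\Bigl(\int\zeta^2\tr G\Bigr)^{1/2}.
\]
As \(\tr G\ge1\), it follows that
\begin{equation}\label{eq:volume}
|\{w>t+h\}|\le C\mu\,\rho(t)^2h^{-2}.
\end{equation}

\emph{Step 2: decay.} Put \(v=(w-t-h)_+\), extended by zero outside \(B_R\), and \(m(r)=\sup_{|x|\ge r}v\). Let \(q=8^{1/a}\). For \(r\ge1\), set \(\omega=m(r)-m(q^2r)\), and consider
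\[
g=v-m(q^2r)-\omega\,(r/|x|)^a\qquad\text{in }\ O=\{v>0\}\cap\{r<|x|<q^2r\}.
\]
Then \(g\le0\) on \(\partial O\). Where the second alternative in \eqref{eq:alternative} holds, \(L_U|x|^{-a}\le0\), and so \(L_Ug\ge0\). At the other points of \(O\),
\[
L_Ug\ge-C\omega r^{-2}\tr G\ge-C\omega r^{-2}\delta^{-1}(\det G)^{1/n}.
\]
The ABP estimate \cite[Theorem 9.1]{GT} gives \(g\le C\omega|O|^{1/n}/(\delta r)\). By \eqref{eq:volume}, for a suitable \(C_1\ge1\) we have \(g\le\omega/8\) whenever
\[
r\ge r_0:=C_1\delta^{-1}\bigl(\mu\,\rho(t)^2h^{-2}\bigr)^{1/n}.
\]
For such \(r\), this yields \(m(qr)-m(q^2r)\le\omega/4\). Hence the numbers \(d_j=m(q^jr_0)-m(q^{j+1}r_0)\) satisfy \(d_{j+1}\le d_j/3\). Since \(d_0\le1\) and \(m(r)=0\) for \(r\ge R\), summation gives \(m(q^jr_0)\le2\cdot3^{-j}\). Therefore \(v\le h\) for \(|x|\ge Cr_0h^{-\log q/\log3}\).

\emph{Step 3: iteration.} We have shown that, for some \(N_1=N_1(n,a)\),
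\[
\rho(t+2h)\le C\delta^{-1}\mu^{1/n}h^{-N_1}\rho(t)^{2/n}.
\]
Since \(2/n<1\), Young's inequality gives
\[
\rho(t+2h)\le\tfrac12\rho(t)+C\bigl(\mu/(\delta h)\bigr)^{N}.
\]
Apply this to consecutive terms of the sequence \(t_j=(1+\theta^j)s/2\), where \(\theta^N=3/4\). As \(\rho\le R\) and \(\sum_j2^{-j}\theta^{-jN}<\infty\), we obtain \(\rho(s)\le C(\mu/(\delta s))^N\).
\end{proof}

\section{Far-field barriers}\label{sec:barriers}

In this section and the next, \(u\) is a solution of \eqref{eq:main} in \(\{|x|>1/2\}\), and it is smooth and admissible if \(2k>n\). Constants denoted by \(C\) may depend on \(u\). Exponents depend only on \(n\) and \(k\).

\begin{proposition}[Barriers with polynomial constants]\label{prop:barrier}
There are \(\alpha=\alpha(n,k)>0\) and \(C_0\ge1\) such that, for every \(c\ge1\), there is a subsolution \(u_c\in C(\R^n\setminus B_1)\), locally Lipschitz in \(\{|x|>1\}\), with
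\begin{equation}\label{eq:barrier}
u_c=u-c\quad\text{on }\partial B_1,\qquad
u-C_0c^2|x|^{-\alpha}\le u_c\le u\quad\text{in }\R^n\setminus B_1 .
\end{equation}
\end{proposition}

For \(2k<n\) one can simply take \(u_c=u-c|x|^{2-n/k}\). The proof below covers all cases.

\begin{proof}
Let \(R\ge4\). If \(2k>n\), put \(\tilde u=u\). Otherwise, let \(\tilde u\) be a mollification of \(u\) with \(|\tilde u-u|\le1/R\) in \(\overline B_R\setminus B_1\). By \ref{P:exist}, applied to the subsolution \(\tilde u-c+c(|x|^2-1)/(R^2-1)\), there is a smooth admissible solution \(U\) of \eqref{eq:main} in \(\overline B_R\setminus B_1\) with
\[
U=\tilde u-c\ \text{ on }\partial B_1,\qquad U=\tilde u\ \text{ on }\partial B_R .
\]
By comparison, \(\tilde u-c\le U\le u+1/R\). The function \(w=(\tilde u-U)/c\) satisfies \(w\le1\), vanishes on \(\partial B_R\), and has \(L_Uw\ge0\) by \eqref{eq:garding}. By \ref{P:local}, the number \(\mu\) in Proposition~\ref{prop:linear} is at most \(Cc^{k-1}\). We claim that, for some \(N=N(n,k)\) and all \(s\in(0,1]\),
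\begin{equation}\label{eq:claim}
\eqref{eq:alternative}\text{ holds in }\{w>s/2\}\text{ with }a=a(n,k)\text{ and }\delta=C^{-1}(s/c)^{N}.
\end{equation}
For \(2k\le n\) this is Lemma~\ref{lem:degenerate}(i). Steps 1 and 2 prove it for \(2k>n\).

\emph{Step 1: \(|D^2U|\le Cc^{2k}\) on \(\partial B_1\).} We use the barrier of Guan \cite{Guan99}, keeping track of \(c\). Put \(d=|x|-1\), \(e=x/|x|\) and \(g=U-u+c\). Then \(0\le g\le2c\), \(g=0\) on \(\partial B_1\), and \(\Delta g\ge-C\) in \(B_2\setminus B_1\). Hence \(g\le Ccd\) there. By \ref{P:grad} on the balls \(B_{d}(x)\), we get \(|DU|\le Cc\) for \(d\le1/2\). On \(\partial B_1\),
\begin{equation}\label{eq:tangential}
D^2U|_{e^\perp}=D^2u|_{e^\perp}+(\partial_eg)I,\qquad 0\le\partial_eg\le Cc .
\end{equation}

Choose \(t\in(0,1)\) so small that \(D^2u-2tI\in\M_k\) for \(0\le d\le1/2\). Then choose \(\Lambda\ge1\) so large that \(F(D^2u-2tI+2\Lambda e\otimes e)\ge1\) there. Put \(\beta=g+td-\Lambda d^2\). In the collar \(0\le d\le t/(2\Lambda)\),
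\[
D^2(U-\beta)\ge(D^2u-2tI+2\Lambda e\otimes e)+tI .
\]
So \(L_U\beta\le-t\tr G\), by \eqref{eq:garding}. Also \(\beta=0\) on \(\partial B_1\), and \(\beta\ge t^2/(4\Lambda)\) on the outer sphere of the collar. For a rotation field \(X=x_i\partial_j-x_j\partial_i\), we have \(L_U(XU)=0\). Hence \(|L_U(Xg)|\le C\tr G\), while \(|Xg|\le Cc\), and \(Xg=0\) on \(\partial B_1\). The maximum principle gives \(|Xg|\le Cc\beta\). Thus the mixed second derivatives of \(U\) on \(\partial B_1\) are at most \(Cc^2\).

On \(\partial B_1\), the equation now reads
\[
U_{ee}\,\sigma_{k-1}(\lambda(D^2U|_{e^\perp}))=1+O(c^{2k}).
\]
By \eqref{eq:tangential}, the coefficient of \(U_{ee}\) is at least \(\sigma_{k-1}(\lambda(D^2u|_{e^\perp}))\ge1/C\). This completes the step.

\emph{Step 2: ellipticity on superlevel sets.} Let \(\ell\) be as in Lemma~\ref{lem:jacobi}. By \eqref{eq:jacobi}, \(L_U\ell^{-\varepsilon}\le0\) weakly. Step 1 and the maximum principle give \(w\le(Cc^{2k})^\varepsilon\ell^{-\varepsilon}\). Therefore
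\[
\lambda_1(D^2U)\le Cc^{2k}s^{-1/\varepsilon}\qquad\text{in }\{w>s/2\}.
\]
Since \(G\ge C^{-1}\lambda_1^{-k}(\tr G)I\) by \eqref{eq:algebra}, the claim \eqref{eq:claim} follows.

\emph{Step 3: passage to the limit.} By \eqref{eq:claim} and Proposition~\ref{prop:linear}, there is \(\alpha=\alpha(n,k)>0\) such that \(w(x)>s\) implies \(|x|\le C(c/s)^{1/\alpha}\). In other words,
\[
\tilde u-U\le C_0c^2|x|^{-\alpha},
\]
with \(C_0\) independent of \(R\) and \(c\). By \ref{P:grad}, along a sequence \(R\to\infty\) the functions \(U\) converge locally uniformly in \(\{|x|>1\}\) to a locally Lipschitz solution \(u_c\). In \(B_2\setminus\overline B_1\), it lies between \(u-c\) and the harmonic function with values \(u-c\) on \(\partial B_1\) and \(u\) on \(\partial B_2\). So it attains the boundary values in \eqref{eq:barrier}.
\end{proof}

The upper barriers follow from the lower ones by convexity.

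\begin{lemma}[Comparison with decay]\label{lem:comparison}
Let \(1<R\le\infty\) and \(m\ge1\). For \(R=\infty\), conditions on \(\partial B_R\) are understood up to \(o(1)\) at infinity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(v\) is a solution in \(B_R\setminus\overline B_1\), with \(v\ge u-m\) on \(\partial B_1\) and \(v\ge u\) on \(\partial B_R\), then \(v\ge u-C_0m^2|x|^{-\alpha}\).
\item If \(v\) is a subsolution in \(B_R\setminus\overline B_1\), with \(v\le u+m\) on \(\partial B_1\) and \(v\le u\) on \(\partial B_R\), then \(v\le u+C_0m|x|^{-\alpha}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare \(v\) with \(u_m\). For (ii), the subsolution \((v+mu_1)/(1+m)\) is at most \(u\) on both spheres, and hence between them. Thus \(v-u\le m(u-u_1)\).
\end{proof}

\section{Entire subsolutions at bounded distance}\label{sec:extension}

Redefine \(u\) in \(B_{3/4}\) so that it is continuous on \(\R^n\), and smooth if \(2k>n\). It need not be admissible there. This section proves the following result.

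\begin{proposition}[Extension]\label{prop:extension}
There is a subsolution \(W\) in \(\R^n\) such that \(W-u\) is bounded.
\end{proposition}

Let \(H\subset\R^n\) be an affine subspace of codimension \(i\le k-1\), and put \(n'=n-i\) and \(k'=k-i\). By an \emph{\(H\)-subsolution} we mean a subsolution if \(i=0\), and a \(k'\)-convex function on an open subset of \(H\) if \(i\ge1\). The restrictions of \(u\) and \(u_c\) are \(H\)-subsolutions outside \(\overline B_1\). We call \(H\) \emph{filled} if there is an \(H\)-subsolution \(W\) on all of \(H\) with \(W-u\) bounded. Subspaces which miss \(B_1\) are filled by \(u\) itself. We must show that \(\R^n\) is filled.

\subsection{Gluing and the logarithmic case}

For \(b\ge0\), put \(c=2b+3\) and \(\rho(b)=(2C_0c^2)^{1/\alpha}\). Let \(\rho\ge\rho(b)\) and \(S\subset\R^n\). Suppose that \(W\) is bounded and continuous on \(S\cap\overline B_\rho\), and that \(|W-u|\le b\) on \(S\cap(\partial B_1\cup\partial B_\rho)\). Define
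\begin{equation}\label{eq:glue}
\mathcal JW=
\begin{cases}
W&\text{in }S\cap B_1,\\
\max\{W,\ u_c+b+2\}&\text{in }S\cap(B_\rho\setminus B_1),\\
u_c+b+2&\text{in }S\setminus B_\rho .
\end{cases}
\end{equation}
By \eqref{eq:barrier}, \(u_c+b+2\le W-1\) on \(S\cap\partial B_1\), and \(u_c+b+2\ge W+1\) on \(S\cap\partial B_\rho\). Hence \(\mathcal JW\) equals \(W\) near \(S\cap\overline B_1\), and equals \(u_c+b+2\) near \(S\setminus B_\rho\). Moreover, \(\mathcal JW-u\) is bounded. If \(S=H\) and \(W\) is an \(H\)-subsolution, so is \(\mathcal JW\). Since \(\rho(C\log R)\le R\) for large \(R\), we obtain the following criterion.

\begin{lemma}\label{lem:criterion}
Suppose that, for all large \(R\), there is an \(H\)-subsolution \(W\in C(H\cap\overline B_R)\) with \(|W-u|\le C\log R\), where \(C\) is independent of \(R\). Then \(H\) is filled.
\end{lemma}

\begin{lemma}\label{lem:base}
If \(2k'\le n'\), then \(H\) is filled.
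\end{lemma}

\begin{proof}
Let \(r\) be the distance to the point of \(H\) nearest the origin, so that \(r\le|x|\) on \(H\). Since \(2k'\le n'\), the function \(\log r\) is \(k'\)-convex in \(\{r>0\}\). Choose \(b\) so that \(P=r^2/2+b>u\) on \(\{r=1\}\). Then choose \(t>0\) so that \(u+t\log r>P\) on \(\{r=2\}\). Let \(W\) equal \(P\) for \(r\le1\), \(\max\{P,u+t\log r\}\) for \(1\le r\le2\), and \(u+t\log r\) for \(r\ge2\). This is an \(H\)-subsolution, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{A Hardy inequality}\label{subsec:hardy}

Assume now that \(2k'>n'\), that \(K=H\cap B_1\) is nonempty, and that every affine hyperplane of \(H\) is filled. Then \(u\) is smooth, \(n'\ge3\), and \(2\le k'\le n'-1\). Until the end of this section, all derivatives and integrals are taken in \(H\), and Section~\ref{sec:preliminaries} is used with \((n',k')\) in place of \((n,k)\). Constants may depend on \(H\), but not on \(R\).

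For \(R\ge4\), put \(\kappa=1\) if \(i=0\), and \(\kappa=R^{-2k'}\) if \(i\ge1\). Fix a smooth, bounded, nondecreasing function \(\psi\) with \(\psi=0\) on \((-\infty,0]\) and \(\psi(1)=1\). Let \(\Lambda=n\max_{H\cap\overline B_R}|D^2u|\). By \ref{P:exist}, there is a smooth admissible solution of
\begin{equation}\label{eq:penalized}
\begin{cases}
F(D^2U)^{1/k'}=\kappa^{1/k'}+\Lambda\psi(U-u)&\text{in }H\cap B_R,\\
U=u&\text{on }H\cap\partial B_R .
\end{cases}
\end{equation}
It is an \(H\)-subsolution. At an interior maximum of \(U-u\), we have \(F(D^2U)^{1/k'}\le\Lambda\). Therefore
\begin{equation}\label{eq:upper}
U\le u+1 .
\end{equation}
Set \(L=L_U\) and
\[
Z=U+\frac{R^2-|x|^2}{2R^2},\qquad w=u-Z,\qquad\Omega=\{w>0\}.
\]
Then \(w=0\) on \(H\cap\partial B_R\). In \(\Omega\) we have \(U<u\), so \(F(D^2U)=\kappa\) and \(LZ=k'\kappa-R^{-2}\tr G\). Thus \(LZ\le k\) if \(i=0\), and \(LZ\le0\) if \(i\ge1\), by \eqref{eq:algebra}. It follows from \eqref{eq:garding} and mollification that
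\begin{equation}\label{eq:Z}
L(W-Z)\ge0\quad\text{in }\Omega,\text{ wherever \(W\) is an \(H\)-subsolution,}
\end{equation}
in the sense of distributions. Since \(u+C|x|^2\) is an \(H\)-subsolution near \(\overline K\), we obtain
\begin{equation}\label{eq:Lw}
Lw\ge-C\,\mathbf 1_K\tr G\quad\text{in }\Omega .
\end{equation}

\begin{lemma}[Hardy inequality]\label{lem:hardy}
There are \(c_1,C_1>0\), independent of \(R\), such that every Lipschitz function \(\zeta\) with compact support in \(\Omega\) satisfies
\begin{equation}\label{eq:hardy}
c_1\int_K\zeta^2\tr G\le\int\zeta^2Lw+C_1\int|D\zeta|_G^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let \(\ell\) be as in Lemma~\ref{lem:jacobi}. In \(\Omega\), the matrix \(D^2U/\ell\) takes values in the compact set
\[
\Sigma=\bigl\{M\in\overline{\M_{k'}}:\ \max\{\lambda_1(M),\Lambda_0F(M)^{1/k'}\}=1\bigr\}.
\]
We first prove the following claim. For each \(M_0\in\Sigma\), there are \(\eta,c_0>0\) and a bounded, locally Lipschitz function \(g\le0\) on \(H\), all independent of \(R\), such that
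\begin{equation}\label{eq:corrector}
L(w+g)\ge c_0\mathbf 1_K\tr G\quad\text{weakly in }\ O=\Omega\cap\{|D^2U/\ell-M_0|<\eta\}.
\end{equation}

\emph{Step 1: the claim when \(G_0=G(M_0)\) is positive definite.} Choose linear coordinates \(y\) on \(H\) in which \(G_0^{jl}\partial_{jl}=\Delta_y\), and put \(f=-(1+|y|^2)^{-1/4}\). Since \(n'\ge3\),
\[
\Delta_yf\ge\tfrac14(1+|y|^2)^{-5/4},\qquad |D^2f|\le C(1+|y|^2)^{-5/4}.
\]
If \(\eta\) is small, then \(G/\tr G\) is close to \(G_0/\tr G_0\) in \(O\). Hence \(Lf\ge C^{-1}(1+|y|^2)^{-5/4}\tr G\) there. By \eqref{eq:Lw}, a large multiple of \(f\) satisfies \eqref{eq:corrector}.

\emph{Step 2: the claim when \(G(M_0)\) is singular.} Let \(\nu\) be as in Lemma~\ref{lem:degenerate}(ii), and put \(H_t=\{x\in H:x\cdot\nu=t\}\). We first construct \(W_0\in C(H)\) which is \((k'-1)\)-convex on every \(H_t\), with \(W_0-u\) bounded.

Fix \(t_0\in[-1,1]\). Since \(H_{t_0}\) is filled, it carries a \((k'-1)\)-convex function \(W\) with \(|W-u|\le b-1\), for some \(b\). Extend \(W\) to \(H\) so that it is constant in the direction \(\nu\). By continuity, \(|W-u|\le b\) on \(S\cap\overline B_{\rho(b)}\), where \(S\) is a thin open slab around \(H_{t_0}\). The function \(\mathcal JW\) from \eqref{eq:glue} is then \((k'-1)\)-convex on every \(H_t\subset S\), and it is within bounded distance of \(u\) on \(S\). On \(\{|x\cdot\nu|>1\}\), the function \(u\) itself has these properties. A finite partition of unity in the variable \(t\) now produces \(W_0\).

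Put \(b=\sup|W_0-u|+1\) and \(\rho=\rho(b)\). Mollify \(W_0\) and add a small positive multiple of \(|x|^2\). This gives a smooth function \(W\) and a number \(c_0>0\) such that
\[
|W-u|\le b,\qquad (D^2W-2c_0I)|_{\nu^\perp}\in\M_{k'-1}\qquad\text{on }H\cap\overline B_\rho .
\]
By \eqref{eq:rankone}, there is \(T>0\) such that \(D^2W-2c_0I+T\nu\otimes\nu\) lies in \(\M_{k'}\cap\{F\ge1\}\) on this ball. By \eqref{eq:Z} and Lemma~\ref{lem:degenerate}(ii), for small \(\eta\) we have
\[
L(W-Z)\ge2c_0\tr G-T\,\nu^TG\nu\ge c_0\tr G\qquad\text{in }O\cap B_\rho .
\]
Also \(L(u_c-Z)\ge0\) in \(\Omega\setminus\overline K\). Take \(S=H\) in \eqref{eq:glue}. The maximum of two weak subsolutions of \(L\) is a weak subsolution, and \(\mathcal JW=W\) near \(\overline K\). Hence \(g=\mathcal JW-u-\sup(\mathcal JW-u)\) satisfies \eqref{eq:corrector}. The claim is proved.

\emph{Step 3: \eqref{eq:hardy} for \(\zeta\) supported in \(O\).} Let \(N\ge2\sup|g|\) and \(\theta=1+g/N\in[1/2,1]\). Testing \eqref{eq:corrector} with \(\zeta^2\theta\) gives
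\[
\frac{c_0}2\int_K\zeta^2\tr G\le\int\zeta^2\theta Lw-\frac1N\int\zeta^2|Dg|_G^2-2\int\zeta\theta\langle D\zeta,Dg\rangle_G .
\]
The sum of the last two terms is at most \(N\int|D\zeta|_G^2\). Since \(g\le0\), inequality \eqref{eq:Lw} gives
\[
\int\zeta^2\theta Lw\le\int\zeta^2Lw+\frac{C\sup|g|}{N}\int_K\zeta^2\tr G .
\]
For large \(N\), we obtain \eqref{eq:hardy} with \(c_1=c_0/4\) and \(C_1=N\).

\emph{Step 4: summation.} Cover \(\Sigma\) by finitely many of the balls \(\{|M-M_0|<\eta\}\). Choose smooth functions \(\chi_j\), compactly supported in these balls, with \(\sum_j\chi_j^2=1\) on \(\Sigma\). Given \(\zeta\), put \(\zeta_j=\zeta\,\chi_j(D^2U/\ell)\). Then \(\sum_j\zeta_j^2=\zeta^2\), and \eqref{eq:caccioppoli} gives
\[
\sum_j\int|D\zeta_j|_G^2\le C\int|D\zeta|_G^2 .
\]
Apply Step 3 to each \(\zeta_j\) and add the inequalities.
\end{proof}

\subsection{The induction}

\begin{lemma}\label{lem:step}
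If \(2k'>n'\) and every affine hyperplane of \(H\) is filled, then \(H\) is filled.
\end{lemma}

\begin{proof}
We may assume that \(H\) meets \(B_1\), and we use the notation of Section~\ref{subsec:hardy}. Put \(m=\max w\). By \eqref{eq:upper}, \(|U-u|\le m+1\). In view of Lemma~\ref{lem:criterion}, it suffices to show that \(m\le C\log R\). Assume that \(m\ge4\).

Let \(\xi(t)=(e^{(t-1)/C_1}-1)_+\), and use \(\zeta=\xi(w)\) in \eqref{eq:hardy}. We have
\[
\int\zeta^2Lw=-2\int\xi(w)\xi'(w)|Dw|_G^2,\qquad C_1\xi'^2-2\xi\xi'=(1-\xi)\xi' .
\]
Together with \eqref{eq:Lw}, this gives
\begin{equation}\label{eq:exponential}
\begin{aligned}
c_1\int_K\zeta^2\tr G&\le\int\langle D\min\{\zeta,1\},Dw\rangle_G\\
&=-\int\min\{\zeta,1\}\,Lw\le C\int_K\tr G .
\end{aligned}
\end{equation}
By \ref{P:local}, the right side is at most \(Cm^{k'-1}\).

Since \(Lw\ge0\) in \(\Omega\setminus\overline K\), the maximum \(m\) is attained at a point of \(\overline K\). By the H\"older estimate in \ref{P:local}, \(w\ge m/2\) in a ball of fixed radius about that point. This ball meets \(K\) in a set of measure at least \(1/C\). Finally, \(\tr G\ge\kappa\ge R^{-2k}\). Hence \eqref{eq:exponential} yields
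\[
\xi(m/2)^2\le CR^{2k}m^{k'-1}.
\]
As \(\xi\) grows exponentially, \(m\le C\log R\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
If \(2k\le n\), apply Lemma~\ref{lem:base} to \(H=\R^n\). Let \(2k>n\), and note that \(2k'-n'=2k-n-i\). By Lemma~\ref{lem:base}, all affine subspaces of codimension \(2k-n\le k-1\) are filled. By Lemma~\ref{lem:step} and descending induction on the codimension, so is \(\R^n\).
\end{proof}

\section{Asymptotics and the exterior Dirichlet problem}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible \(C^2\) solutions are smooth. After replacing \(u(x)\) by \(r^{-2}u(rx)\), we are in the setting of Sections~\ref{sec:barriers} and~\ref{sec:extension}. Let \(V_R\) be the solution of \eqref{eq:main} in \(B_R\) with \(V_R=u\) on \(\partial B_R\). It exists by \ref{P:exist} and uniform approximation of the boundary values.

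By Proposition~\ref{prop:extension}, there is an entire subsolution \(W\) with \(|W-u|\le b\) for some \(b\). By comparison, \(V_R\ge W-b\ge u-2b\). For an upper bound, put \(m=\max\{1,\max_{\partial B_1}(V_R-u)\}\), and fix \(\rho\) with \(C_0\rho^{-\alpha}\le1/2\). For \(R>\rho\), Lemma~\ref{lem:comparison}(ii) gives \(V_R\le u+m/2\) on \(\partial B_\rho\). Since \(V_R\) is subharmonic in \(B_\rho\),
\[
m\le1+\osc_{B_\rho}u+m/2 .
\]
So \(m\) is bounded independently of \(R\), and Lemma~\ref{lem:comparison} gives
\[
|V_R-u|\le C|x|^{-\alpha}\qquad\text{in }B_R\setminus B_1 .
\]
The functions \(V_R\) are also uniformly bounded in \(B_1\). By \ref{P:grad}, a sequence of them converges locally uniformly to an entire solution \(V\), which satisfies \eqref{eq:asymptotic}. Two entire solutions whose difference tends to zero coincide, by comparison on large balls.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadratic}]
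The entire solution \(V\) satisfies the same growth condition as \(u\). In the first case it is quadratic by the theorem of Hu--Jiao \cite{HJ}, which covers viscosity solutions with \(V\ge\epsilon|x|^2-C\), \(\epsilon>0\). In the second case it is smooth and quadratic by Li--Wu \cite[Theorem 1.1 and the remarks following it]{LW}. Thus \(u\) is an admissible quadratic solution plus \(o(1)\). By \cite[Lemma 6.5]{BJ}, such a remainder is \(O(|x|^{2-n})\).
\end{proof}

The interpolation in the constant \(c\) in the last proof follows \cite{LL,BJ}.

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
After a translation and a dilation, \(B=B_1\). We apply Proposition~\ref{prop:barrier}, Lemma~\ref{lem:comparison} and \eqref{eq:glue} with \(V\) in place of \(u\). Uniqueness follows from comparison, and the decay rate from Lemma~\ref{lem:comparison}. Let \(\mathcal E\) be the set of \(c\) for which there is a subsolution \(\underline u\in C(\R^n\setminus D)\) with \(\underline u=\varphi\) on \(\partial D\) and \(\underline u-V\to c\). Put \(c_0=\max_{\partial D}(\varphi-V)\).

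\emph{Problem \eqref{eq:dirichlet} is solvable for \(c\in\mathcal E\).} Let \(v_R\) solve \eqref{eq:main} in \(B_R\setminus\overline D\) with the boundary values of \(\underline u\). It exists by Perron's method \cite{CIL}, because harmonic functions are supersolutions. By comparison and Lemma~\ref{lem:comparison}(ii),
\[
\underline u\le v_R\le V+C,\qquad
v_R\le V+c+\epsilon_R+C|x|^{-\alpha}\quad\text{for }|x|\ge1,
\]
where \(\epsilon_R\to0\). By \ref{P:grad}, a sequence of the \(v_R\) converges locally uniformly to a solution \(u\) with \(u-V\to c\). It attains the boundary values, since in \(B_1\setminus D\) it lies between \(\underline u\) and a harmonic function equal to \(\varphi\) on \(\partial D\).

\emph{The set \(\mathcal E\) is unbounded above.} Choose \(r<1\) with \(\overline D\subset B_r\). As in Lemma~\ref{lem:base}, join the given subsolution to \(V-t_1+t_2\log(|x|/r)\) across \(B_1\setminus B_r\), taking first \(t_1\) and then \(t_2\) large. The result is a subsolution \(W\) in \(\R^n\setminus\overline D\) with boundary values \(\varphi\), and \(|W-V|\le C\log(2+|x|)\). Apply \eqref{eq:glue} with \(S=\R^n\setminus D\), \(\rho=R\) and \(b=C\log(2+R)\). This shows that \(b+2\in\mathcal E\) for all large \(R\).

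\emph{The set \(\mathcal E\) is convex and closed.} Convexity follows from \ref{P:visc}. By comparison, the solutions for \(c,c'\in\mathcal E\) differ by at most \(|c-c'|\). So convergent constants give uniformly convergent solutions.

\emph{The set \(\mathcal E\) is bounded below.} Let \(u\) solve \eqref{eq:dirichlet} with \(c\le c_0-1\). Then \(u\le V+c_0\). Apply Lemma~\ref{lem:comparison}(ii) to \(u-c\), with \(m=c_0-c\). On a fixed large sphere \(\partial B_\rho\), it gives \(u\le V+(c+c_0)/2\). Let \(x_0\in\partial D\) maximize the first coordinate on \(\overline D\). The hyperplanes which are orthogonal to \(e_1\) and pass through \(x_0+te_1\), \(t>0\), miss \(\overline D\). By \ref{P:visc}, \(u\) is subharmonic on them. Using the maximum principle there and letting \(t\to0\), we find
\[
\varphi(x_0)\le\max_{\partial B_\rho}V+(c+c_0)/2 .
\]
This bounds \(c\) from below.

Hence \(\mathcal E=[c_*(V),\infty)\) for some \(c_*(V)\in\R\), and the theorem follows.
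\end{proof}

\end{document}
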